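# Global stability of boundary layer solutions to Poisson–Nernst–Planck systems, uniformly in the Debye length: higher spatial dimension case

Claude

*Autonomous unpublished manuscript*

**Abstract.** When the Debye length $\sqrt\varepsilon$ is small, the steady state of a Poisson–Nernst–Planck (PNP) system with blocking walls forms boundary layers. We prove that this steady state is globally stable, uniformly in $\varepsilon$, in every smooth bounded domain of dimension $d\ge2$ with connected boundary. The number of species, the valences, the diffusivities and the applied voltage are arbitrary. If the Robin coefficient of the potential is comparable to $\sqrt\varepsilon$, every solution lies within $Ce^{-\lambda t}$ of the steady state in $L^1$, where $C$ and $\lambda$ depend neither on $\varepsilon$ nor on the initial data. This follows from an inequality between the free energy and its dissipation, valid for all states with a constant independent of $\varepsilon$. For the Dirichlet condition, the inequality loses a factor $\log(1/\varepsilon)$, which is sharp, but the decay exponent remains uniform. In one dimension the inequality is false. There, and for any disconnected boundary, we prove it for states of bounded free energy.

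## 1 Introduction

The motion of $N$ ionic species in an electrolyte is described by the PNP system
$$\partial_tc_i=D_i\nabla\cdot(\nabla c_i+z_ic_i\nabla\phi),\qquad -\varepsilon\Delta\phi=\rho:=\sum_{i=1}^N z_ic_i\tag{1.1}$$
in a smooth, bounded, connected domain $\Omega\subset\mathbb R^d$. Here $c_i$, $z_i\ne0$ and $D_i>0$ are the concentration, valence and diffusivity of the $i$-th species, and $\phi$ is the electrostatic potential. On $\Gamma=\partial\Omega$, with outer normal $\nu$, we impose
$$\partial_\nu c_i+z_ic_i\partial_\nu\phi=0,\qquad \phi+\gamma\,\partial_\nu\phi=W.\tag{1.2}$$
The applied potential $W$ is smooth, and $\gamma\geq 0$ represents the thickness of the Stern layer. The masses $m_i=\int_\Omega c_i>0$ are conserved. Throughout, we assume
$$\sum_iz_im_i=0,\qquad 0\le\gamma\le\gamma_1\sqrt\varepsilon,\tag{1.3}$$
with $\gamma_1$ fixed. The first condition is global electroneutrality. The second gives the range in which layers of amplitude of order one appear (cf. [13]).

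The steady state solves the charge-conserving Poisson–Boltzmann equation
$$c_i^*=\frac{m_ie^{-z_i\phi^*}}{\int_\Omega e^{-z_i\phi^*}},\qquad-\varepsilon\Delta\phi^*=\rho^*:=\sum_iz_ic_i^*,\qquad\phi^*+\gamma\partial_\nu\phi^*=W.\tag{1.4}$$
It is flat in the interior and has layers of width $\sqrt\varepsilon$ along $\Gamma$ (cf. [8, 13]).

For fixed $\varepsilon$, exponential convergence to steady states has long been studied by entropy methods [3, 4, 5, 10]. Hsieh and Lin [12] obtained an exponent independent of $\varepsilon$ in the presence of layers. They treat two monovalent species on an interval, with $\gamma/\sqrt\varepsilon$ above a threshold depending on the voltage. Their estimate is in $H^{-1}$, for perturbations of size $O(\sqrt\varepsilon)$, and they single out a uniform $L^1$ estimate as a difficult problem. Hsieh [11] extended the method to radial solutions in annuli.

Without symmetry, Abdo and F.-N. Lee [2] found a uniform exponent for Neumann conditions, under which no layers form. Abdo [1] recently allowed layers. His uniform exponent concerns classical solutions that stay bounded in $L^p$, and it applies after an unspecified time $T_\varepsilon$. It also requires species of both signs to be in contact with reservoirs, which excludes (1.2).

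The obstacle is that the logarithmic Sobolev constant of the weight $e^{-z_i\phi}$ depends exponentially on the oscillation of $\phi$, for which no uniform bound is available. Our argument needs no such bound.

### 1.1 Main Results

A *state* is a family of smooth positive functions $c_i$ on $\overline\Omega$ with masses $m_i$. If $d\le3$, we also allow any $c_i\ge0$ with these masses and $\sqrt{c_i}\in H^1(\Omega)$. Let $\phi$ be its potential, and put $\psi=\phi-\phi^*$ and $\mu_i=\log(c_i/c_i^*)+z_i\psi$. The relative free energy and its dissipation are
$$H=\sum_i\int_\Omega c_i\log\frac{c_i}{c_i^*}+\frac\varepsilon2\int_\Omega|\nabla\psi|^2+\frac{\varepsilon\gamma}2\int_\Gamma|\partial_\nu\psi|^2,\qquad\mathcal D=\sum_i\int_\Omega|2\nabla\sqrt{c_i}+z_i\sqrt{c_i}\nabla\phi|^2 .$$
For positive states, $\mathcal D=\sum_i\int c_i|\nabla\mu_i|^2$. Classical solutions satisfy the energy law
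$$H(t)+\min_iD_i\int_{t_0}^t\mathcal D\le H(t_0),\qquad t\ge t_0.\tag{1.5}$$
This is the only property of the evolution that we use. By a *solution* we therefore mean a classical solution, or a weak solution that is a state for almost every $t$ and satisfies (1.5) for $t_0=0$ and almost every $t_0$. For global existence, see [5, 7] in two dimensions and [9, 14] in three.

**Energy inequality**

Let $L=\log(1/\varepsilon)$ and $\Psi(t)=t/\log^2(e+t)$.

**Theorem 1.1.** *Suppose that $d\ge2$, $\Gamma$ is connected and (1.3) holds. There are $\varepsilon_0,C,\alpha>0$, depending only on $\Omega,W,z_i,m_i,\gamma_1$, such that for $0<\varepsilon<\varepsilon_0$ every state satisfies*
$$H\le C\Psi(\mathcal D)+CL\min\{1,\mathcal D^{1+\alpha}\}.\tag{1.6}$$
*If also $\gamma\ge\gamma_0\sqrt\varepsilon$ for some $\gamma_0>0$, then, with $C$ depending on $\gamma_0$ as well,*
$$H\le C\Psi(\mathcal D)\le C\mathcal D.\tag{1.7}$$

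**Nonlinear stability**

**Corollary 1.2.** *Under the hypotheses of Theorem 1.1, there are $\lambda,C>0$, independent of $\varepsilon$, $\gamma$ and the solution, with the following properties.*

*(i) If $\gamma\ge\gamma_0\sqrt\varepsilon$, then $H(t)\le H(0)e^{-\lambda t}$ for $t\ge0$, and $H(t)\le Ce^{-\lambda t}$ for $t\ge1$. In particular,*
$$\sum_i\|c_i(t)-c_i^*\|_{L^1(\Omega)}\le Ce^{-\lambda t/2}\qquad\text{for }t\ge0.$$

*(ii) For every $\gamma$ in (1.3), including $\gamma=0$, we have $H(t)\le\varepsilon^{-C}e^{-\lambda t}$ for $t\ge1$.*

For other boundaries we assume a bound on the free energy, which need not be small.

**Theorem 1.3.** *Let $d\ge1$, let $\Gamma$ have any number of components, and let $M>0$. The conclusions of Theorem 1.1 hold for states with $H\le M$, with $\varepsilon_0$ and $C$ depending on $M$. Solutions with $H(0)\le M$ satisfy*
$$H(t)\le H(0)\exp\big(CL^{1/(1+\alpha)}-\lambda t\big),$$
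*where $C,\lambda>0$ are independent of $\varepsilon$ and $\gamma$. If $\gamma\ge\gamma_0\sqrt\varepsilon$, then $H(t)\le H(0)e^{-\lambda t}$.*

**Optimality**

**Theorem 1.4.** *Let $N=2$, $z_1=-z_2=1$, $m_1=m_2=1$ and $W=0$. For small $\varepsilon$ there are states with $\mathcal D\le C$ and*

*(i) $H\ge L/C$, if $d\ge2$ and $\gamma=0$;*

*(ii) $H\ge\varepsilon^{-1/6}/C$, if $\Omega=(-1,1)$ and $\gamma=\sqrt\varepsilon$.*

Thus the factor $L$ in (1.6) is sharp, and connectedness cannot be dropped from Theorem 1.1. We do not determine the decay of solutions with unbounded initial energy when $\Gamma$ is disconnected.

**Remark 1.5.** Suppose the ions are transported by a Navier–Stokes flow $\mathbf v$ with force $-\rho\nabla\phi$ and no-slip walls. The energy law then holds for $H+\frac12\|\mathbf v\|_{L^2}^2$, with the viscous dissipation added [5, 14]. In the setting of Corollary 1.2(i), inequality (1.7) and Poincaré's inequality show that this total energy is at most $e^{-\lambda t}$ times its initial value, with $\lambda$ independent of $\varepsilon$. This applies also to three-dimensional weak solutions obeying that law.

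The proof has three ingredients.

1. We differentiate only along vector fields tangent to $\Gamma$, as in the conormal method for viscous boundary layers (cf. [15]). This removes the uncontrolled boundary term from the dissipation.
2. On each normal segment, the classical first integral of the Poisson–Boltzmann equation survives up to a controlled error. Together with a Keller–Osserman comparison [16], it bounds every state by a Gouy–Chapman profile.
3. We show that a charged layer must dissipate energy. For small states, it discharges through the bulk. For large states, the bulk may be empty, and it discharges along the wall. This is the surface conduction studied by formal asymptotics in [6], and it is where connectedness enters.

Section 2 contains the first two ingredients. Sections 3 and 4 treat small and large states. Theorems 1.1 and 1.3 and Corollary 1.2 are proved in Section 5, and Theorem 1.4 in Section 6.

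## 2 Estimates near the boundary

For fixed $\varepsilon$ and $d\le3$, both $H$ and $\mathcal D$ are continuous functions of $\sqrt{c_i}\in H^1$. For a fixed smooth state they are also continuous as $\gamma\to0$. So in Sections 2–4 we may assume that the state is smooth and positive and that $\gamma>0$.

Put $h=\sqrt\varepsilon$, which we take to be small. Constants in $\lesssim$, $\asymp$ and $O(\cdot)$ depend only on $\Omega,W,z_i,m_i,\gamma_1$. The letters $c$ and $\alpha$ denote small positive constants that may decrease from line to line.

Fix a small $\ell>0$ and a smooth function $s$ that equals $\operatorname{dist}(\cdot,\Gamma)$ where this distance is at most $2\ell$, and exceeds $2\ell$ elsewhere. In the collar $\{s\le 2\ell\}$ we use coordinates $x=y-s\nu(y)$ with $y\in\Gamma$, and a prime denotes $\partial_s$. Let $U=\{s>\ell\}$. Let $\chi$ be a cutoff equal to $1$ on $[0,\ell]$ and supported in $[0,2\ell)$.

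We use a finite family of vector fields $X$. It consists of the fields $s\partial_{x_k}$ and the *tangential* fields $\chi(s)Y_k(y)$, where the $Y_k$ span the tangent spaces of $\Gamma$. We write $\mathbf Xv=(Xv)_X$.

**Lemma 2.1.** *We have $c_i^*\asymp1$ and $|\phi^*|\lesssim1$. For some $\beta>0$ independent of $\varepsilon$ and $\gamma$,*
$$|\rho^*|+h|\nabla\phi^*|+|\mathbf X\phi^*|+h|\nabla\mathbf X\phi^*|\lesssim e^{-\beta s/h}.$$

The proof is standard and is given in the Appendix.

### 2.1 A conormal estimate

Set $u_i=\sqrt{c_i/c_i^*}$, $\sigma=\sum c_i$, $\kappa=\sum z_i^2c_i$ and $\tilde\rho=\rho-\rho^*$. Note that $|\rho|\lesssim\sigma\asymp\kappa$. Define
$$\mathcal E(v)=\varepsilon\int_\Omega|\nabla v|^2+\frac\varepsilon\gamma\int_\Gamma v^2,$$
and write $\mathcal E(\psi)=\mathcal E_\Omega+\mathcal E_\Gamma$ for its two parts at $v=\psi$. Finally, let
$$I=\sum_i\int_\Omega(u_i-1)^2,\qquad I_h=\sum_i\int_\Omega e^{-\beta s/h}(u_i-1)^2,\qquad B=\mathcal D+\mathcal E_\Omega+I_h.$$
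Conservation of mass gives $I_h\le I\lesssim1$. Our main task is to prove $B\lesssim\mathcal D$.

**Lemma 2.2.** *Every state satisfies*
$$I+\sum_i\int_\Omega|\mathbf Xu_i|^2+\int_\Omega\kappa|\mathbf X\psi|^2+\sum_X\mathcal E(X\psi)\lesssim B.\tag{2.1}$$

*Proof.* Since $Xc_i^*=-z_ic_i^*X\phi^*$, we have
$$\sum z_ic_i^*X(u_i^2)=X\tilde\rho+X\phi^*\sum z_i^2(c_i-c_i^*).$$
The function $X\psi$ either vanishes on $\Gamma$ or satisfies the homogeneous Robin condition, because tangential fields commute with $\partial_s$ near $\Gamma$. In both cases $-\varepsilon\int X\psi\,\Delta X\psi=\mathcal E(X\psi)$. Expanding the square gives
$$\begin{aligned}\sum_i\int c_i|X\mu_i|^2={}&4\sum_i\int c_i^*|Xu_i|^2+\int\kappa|X\psi|^2+2\mathcal E(X\psi)\\&+2\varepsilon\int X\psi\,[\Delta,X]\psi+2\int X\psi\,X\phi^*\sum_iz_i^2(c_i-c_i^*).\end{aligned}$$
The left side is $O(\mathcal D)$. For the commutator,
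$$|X\psi\,[\Delta,X]\psi|\lesssim|\nabla\psi|\,(|\nabla\mathbf X\psi|+|\nabla\psi|).$$
Indeed, for tangential $X$ the commutator contains no $\partial_s^2$ in $\{s\le\ell\}$. For $X=s\partial_{x_k}$, the factor $s$ in $X\psi$ can be moved onto the second derivatives.

By Lemma 2.1 and $|c_i-c_i^*|\lesssim(u_i+1)|u_i-1|$, the last integral is bounded, for any $\eta>0$, by
$$\eta\int(\kappa+e^{-\beta s/h})|X\psi|^2+C_\eta I_h.$$
Integration along normals and $\gamma\lesssim h$ give
$$\int_\Omega e^{-\beta s/h}v^2\lesssim h\int_\Gamma v^2+\varepsilon\int_\Omega|\nabla v|^2\lesssim\mathcal E(v).$$
Summing over $X$ and applying Young's inequality, we obtain (2.1) except for the term $I$.

Since $u_i\ge0$ and $\int c_i^*u_i^2=\int c_i^*$, we have $\int c_i^*(u_i-1)^2\le2\inf_{k\in\mathbb R}\int c_i^*(u_i-k)^2$. By the inequalities of Hardy and Poincaré, this is $O(\int s^2|\nabla u_i|^2)$. ∎

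Because $|\tilde\rho|\lesssim\kappa+|\rho^*|$ and $s^2|\rho^*|\lesssim\varepsilon$, it follows that
$$\varepsilon\int_\Omega s^2|\nabla^2\psi|^2+\int_\Omega s^2|\tilde\rho||\nabla\psi|^2\lesssim B.\tag{2.2}$$
Integrating tangential derivatives along normals, we also get
$$\varepsilon\int_{\{s<r\}}|\nabla_y\psi|^2\lesssim rB\qquad(0<r\le\ell).\tag{2.3}$$

### 2.2 Estimates on normal segments

Let $T(t)=\max\{-1,\min\{1,t\}\}$. Choose $\bar V\in\mathbb R$ so that $\Theta=u_1T(\psi-\bar V)$ has mean zero on $U$. Then (2.1) gives $\|\Theta\|_{H^1(U)}^2\lesssim B$. For $y\in\Gamma$, define
$$a(y)=\int_0^\ell\sum_i(u_i-1)^2\,ds,\qquad a_1(y)=a(y)+\varepsilon\int_0^\ell|\nabla\psi|^2\,ds,$$
$$\begin{aligned}g(y)={}&a_1(y)+\int_0^\ell\Big(\sum_ic_i|\nabla\mu_i|^2+\kappa|\mathbf X\psi|^2+\varepsilon|\nabla\mathbf X\psi|^2\Big)ds\\&+\frac\varepsilon\gamma|\mathbf X\psi(y,0)|^2+\sum_i(u_i(y,\ell)-1)^2+\Theta(y,\ell)^2.\end{aligned}$$
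Lemma 2.2 and the trace theorem on $U$ imply
$$\int_\Gamma g+\|\sqrt a\|_{H^1(\Gamma)}^2+\|\sqrt{a_1}\|_{H^1(\Gamma)}^2\lesssim B.\tag{2.4}$$

Let $E=\phi'$. The charge of the layer is $q(y)=\varepsilon E(y,0)$, and its value at the steady state satisfies $|q^*|\lesssim h$. Put $\tilde q=q-q^*$, which equals $\varepsilon\psi/\gamma$ on $\Gamma$. Then
$$\int_\Gamma q=\int_\Gamma\tilde q=0,\qquad\|\tilde q\|_{L^1}\lesssim1,\qquad\mathcal E_\Gamma=\frac\gamma\varepsilon\|\tilde q\|_{L^2}^2,\qquad\frac\gamma\varepsilon\|\nabla\tilde q\|_{L^2}^2\lesssim B.\tag{2.5}$$
The first identities come from (1.3). The $L^1$ bound follows by testing $-\varepsilon\Delta\psi=\tilde\rho$ with approximations of $\operatorname{sgn}\psi$. Nash's inequality on $\Gamma$ then yields, for some $\vartheta\in(0,1]$,
$$\mathcal E_\Gamma\lesssim B^{1-\vartheta}\Lambda^\vartheta+\Lambda,\qquad\Lambda:=\frac\gamma\varepsilon\|\tilde q\|_{L^1}^2.\tag{2.6}$$

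We shall compare with the Gouy–Chapman profile $R(s)=\varepsilon(s+\varepsilon/|q|)^{-2}$, with $R=0$ if $q=0$. It satisfies $R\le\min\{q^2/\varepsilon,\varepsilon/s^2\}$ and $\int_0^\infty R=|q|$. We also put $e_h(y)=\varepsilon\int_0^hE^2\,ds$.

**Lemma 2.3.** *The following hold on every segment $\{y\}\times[0,\ell]$.*

*(a) $|\sigma-\frac\varepsilon2E^2-\bar\sigma|\lesssim\sqrt g+g+h$, where $\bar\sigma=\ell^{-1}\int_0^\ell\sum c_i^*\,ds\asymp1$.*

*(b) $E=E_0+E_1$, where $\varepsilon E_0''=\kappa E_0$, $E_0(0)=q/\varepsilon$, $E_0(\ell)=0$, and $\int_0^\ell(\varepsilon E_1'^2+\kappa E_1^2)\lesssim g+h$. In particular, $E_0$ has the sign of $q$.*

*(c) $\sigma+\varepsilon E^2+\varepsilon E_0^2\lesssim1+g+R$.*

*(d) $|q|\lesssim e_h+h(1+g)$ and $|\tilde q|\lesssim a+\sqrt{hg}$.*

*Proof.* Put $S=\varepsilon(\Delta-\partial_s^2)\phi$ and $\tilde S=\varepsilon(\Delta-\partial_s^2)\psi$. On the segment,
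$$-\varepsilon E'=\rho+S,\qquad c_i'+z_ic_iE=c_i\mu_i'.$$
The definition of $g$ and Lemma 2.1 give
$$\int\tilde S^2\lesssim\varepsilon g,\qquad\int(S^2/\varepsilon+\varepsilon E^2)\lesssim g+h,\qquad\int|c_i-c_i^*|\lesssim\sqrt g+g.$$

(a) The function $P=\sigma-\frac\varepsilon2E^2$ satisfies $P'=\sum c_i\mu_i'+SE$. By the Cauchy–Schwarz inequality, its oscillation is $O(\sqrt g+g+h)$. Its mean differs from $\bar\sigma$ by an amount of the same order.

(b) Let $j=\sum z_ic_i\mu_i'$, so that $\int j^2/\kappa\le g$. Since $\rho'+\kappa E=j$, the function $E_1=E-E_0$ solves
$$-\varepsilon E_1''+\kappa E_1=j+S',\qquad E_1(0)=0,\quad E_1(\ell)=E(\ell).$$
Let $\zeta$ be a cutoff that vanishes on $[0,\ell/2]$ and equals $1$ at $\ell$. On its support the fields $X$ span all directions, so $\int(\varepsilon(\zeta E)'^2+\kappa\zeta^2E^2)\lesssim g+h$. Testing the equation with $E_1-\zeta E$ proves the estimate. The sign of $E_0$ follows from the maximum principle.

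(c) By (b), $\varepsilon E_1^2\lesssim1+g$. Then (a) gives $\kappa\ge c\varepsilon E_0^2-C(1+g)$. Hence, with $M_0^2=C(1+g)/\varepsilon$ and $C$ large,
$$|E_0|''\ge c|E_0|^3\quad\text{wherever }|E_0|\ge M_0.$$
For large $C_0$, the function $v=M_0+C_0(s+\varepsilon/|q|)^{-1}$ satisfies $v''\le cv^3$ and dominates $|E_0|$ at both endpoints. So $|E_0|-v$ has no positive maximum. This bounds $E_0$, hence $E$, and (a) then bounds $\sigma$.

(d) We have
$$q=\varepsilon E(r)+\int_0^r(\rho+S)\,ds\qquad(0<r\le\ell).\tag{2.7}$$
Averaging over $r\in(0,h)$ and using (a) gives the first bound. The same identity holds for $\tilde q,\psi',\tilde\rho,\tilde S$. It gives the second bound because $\int_0^h|\tilde\rho|\lesssim a+\sqrt{ha}$. ∎

## 3 Proof of the inequality for small states

Here $\Gamma$ need not be connected.

**Proposition 3.1.** *There are $\delta>0$ and $K\ge2$ such that $|q^*|\le Kh/2$ and, whenever $B\le\delta$ and $h\le\delta$,*
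$$\mathcal E_\Omega+\mathcal E_\Gamma+I_h+Q\lesssim(B+h)^\alpha B,\qquad Q:=\int_{\{|q|>Kh\}}|q|.\tag{3.1}$$
*Moreover, $B\le2\mathcal D$.*

*Proof.* Call $y$ *good* if $g(y)\le\delta_0$, where $\delta_0$ is a small fixed constant. Let $\Gamma_b$ be the set of the other points. Then $|\Gamma_b|\lesssim B$. By (2.4), Sobolev's inequality on $\Gamma$ and Lemma 2.3(d),
$$\int_{\Gamma_b}a_1\lesssim B^{1+\alpha},\qquad Q_b:=\int_{\Gamma_b}|\tilde q|\lesssim B^{1+\alpha}+\sqrt h\,B.\tag{3.2}$$
If $d=1$, then $\Gamma_b$ is empty for small $B$.

On a good segment, Lemma 2.3(a) gives $\kappa\ge c$. Therefore
$$|E_0(s)|\le|E_0(t)|e^{-c(s-t)/h}\quad(s\ge t),\qquad\int_0^\ell E_1^2\lesssim1.$$
The last two terms of $g$ show that $V=\psi(y,\ell)$ satisfies $|V-\bar V|\le2\sqrt g$. Since $\phi(y,0)=W+\gamma q/\varepsilon$, we obtain
$$\bar V=\frac\gamma\varepsilon q+\int_0^\ell E_0\,ds+O(1).\tag{3.3}$$
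The first two terms on the right have the sign of $q$ and are $O(|q|/h)$. We now estimate
$$n(y)=\int_0^\ell\Big(\varepsilon\psi'^2+e^{-\beta s/h}\sum_i(u_i-1)^2\Big)ds$$
on good segments. Fix a large constant $K_0$.

*Case 1: $|\bar V|\ge K_0$.* By (3.3), $q$ has the sign of $\bar V$ and $|q|\ge cK_0h$. For large $K_0$, it follows that $\tilde q$ has the same sign and that $|q|+h\lesssim|\tilde q|$. Lemma 2.3(c) and the decay of $E_0$ beyond $s=h$ give
$$n\lesssim|q|+h\lesssim|\tilde q|.$$
Since $\int_\Gamma\tilde q=0$, and $\tilde q$ has one sign outside $\Gamma_b$, we have $\|\tilde q\|_{L^1}\le2Q_b$. Hence $\int_{\Gamma\setminus\Gamma_b}n+Q\lesssim Q_b$.

*Case 2: $|\bar V|<K_0$.* Now (3.3) gives $\int|E_0|\lesssim1$, so $w=\psi-V$ is bounded on the segment. Integrating
$$(u_ie^{z_iw/2})'=\tfrac12u_ie^{z_iw/2}\mu_i'$$
from $s=\ell$, we find $u_i^2=e^{-z_iw}+O(\sqrt g)$. Consequently,
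$$-\varepsilon w''+kw=F,\qquad w(0)-\gamma w'(0)=-V,\quad w(\ell)=0,$$
where $k=\sum z_ic_i^*(1-e^{-z_iw})/w\asymp1$ and $F=\tilde S+O(\sqrt g)$.

Let $\varphi$ solve the homogeneous equation with $\varphi(0)-\gamma\varphi'(0)=1$ and $\varphi(\ell)=0$. Comparison with constant coefficients gives $0\le\varphi\lesssim e^{-cs/h}$ and $-h\varphi'(0)\asymp1$. It also bounds the Green function by $Ch^{-1}e^{-c|s-t|/h}$. Green's identity yields
$$\tilde q=-\varepsilon\varphi'(0)V+\int_0^\ell F\varphi=h\big(C_y\bar V+O(\sqrt g)\big),\qquad C_y\asymp1.\tag{3.4}$$
The bound on the Green function, followed by interpolation between $w$ and $w''$ on intervals of length $h$, gives
$$|w|+h|w'|+|u_i-1|\lesssim|\bar V|e^{-cs/h}+\sqrt g.$$
We use this bound on $w'$ for $s<h^{2/3}$. For larger $s$ we use $\int s^2w'^2\lesssim g$, which holds because $\kappa\ge c$. The result is
$$n\lesssim h\bar V^2+h^{2/3}g.$$

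By (3.4), the part of $\tilde q$ on good segments whose sign is opposite to that of $\bar V$ is $O(h\sqrt g)$. Electroneutrality therefore implies
$$h|\bar V|+\|\tilde q\|_{L^1}\lesssim Q_b+h\sqrt B.$$
Since $|\bar V|<K_0$, Young's inequality gives $h\bar V^2\lesssim Q_b+hB$. By (3.4), we can fix $K$ so that $|q|\le Kh$ on good segments in this case. Then $Q\le2Q_b$.

*Conclusion.* In both cases,
$$\int_{\Gamma\setminus\Gamma_b}n+Q\lesssim Q_b+h^{2/3}B,\qquad\|\tilde q\|_{L^1}\lesssim Q_b+h\sqrt B.\tag{3.5}$$
On good segments we also have $\varepsilon\int|\nabla_y\psi|^2ds\lesssim\varepsilon g$. The other segments are covered by (3.2).

It remains to consider $U$, whose contribution to $I_h$ is $O(hB)$. By (2.1), the set $U\cap\{u_1\ge1/2\}$ contributes $O(\varepsilon B)$ to $\mathcal E_\Omega$. The rest of $U$ has measure $O(B)$, and $\varepsilon\|\nabla\psi\|_{H^1(U)}^2\lesssim B$. So it contributes $O(B^{1+\alpha})$ by Sobolev's inequality. This proves (3.1) except for $\mathcal E_\Gamma$.

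For that term, note that
$$Q_b\le|\Gamma_b|^{1/2}\|\tilde q\|_{L^2}\lesssim\sqrt B\,(\|\tilde q\|_{L^1}+\|\nabla\tilde q\|_{L^2}).$$
Inserting this in (3.5) and using (2.5), we get $\Lambda\lesssim B^2+\gamma B$ for small $B$. Now (2.6) completes the proof of (3.1).

Finally, $B\le\mathcal D+C(B+h)^\alpha B$, so $B\le2\mathcal D$ after decreasing $\delta$. ∎

## 4 Proof of the inequality for large states

If $\Gamma$ is connected, then (2.5) and Poincaré's inequality on $\Gamma$ give
$$\mathcal E_\Gamma\lesssim B.\tag{4.1}$$
We first improve this bound for large $B$, using the term $\int\kappa|\mathbf X\psi|^2$ in (2.1).

**Lemma 4.1.** *If $\Gamma$ is connected and $B\ge2$, then $\mathcal E_\Gamma\lesssim B^{1-\alpha}$.*

*Proof.* If $\gamma/\varepsilon\le\sqrt B$, this follows from (2.5) and (2.6). Otherwise $\gamma>\varepsilon$, and $\gamma\lesssim\varepsilon/\gamma\le B^{-1/2}$. Put
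$$w=\sqrt{\gamma/\varepsilon}\,\tilde q,\qquad t=B^{-1/4},\qquad r=t\gamma.$$
Then $\|w\|_{L^2}^2=\mathcal E_\Gamma\lesssim B$ and $|\nabla w|^2\lesssim g$. By (2.7) and Lemma 2.3(c),
$$|w|\lesssim\sqrt{\gamma/\varepsilon}\int_0^r\kappa\,ds+t^{-1}+\sqrt{\gamma(1+g)}.$$

For $s\le r$ we have $|X\psi(y,s)-X\psi(y,0)|^2\le rg/\varepsilon$, and hence
$$\frac\varepsilon\gamma|\mathbf X\psi(y,s)|^2\ge c|\nabla w|^2-Ctg.$$
Wherever $|\nabla w|^2\ge C'tg$, with $C'$ large, it follows that $\frac\gamma\varepsilon|\nabla w|^2\int_0^r\kappa\lesssim g$. At such points,
$$|w||\nabla w|^2\lesssim\big(t^{-1}+\sqrt{\gamma(1+g)}\big)g.$$
Therefore, at every point of $\Gamma$,
$$|w||\nabla w|\lesssim|w|\sqrt{tg}+|w|^{1/2}\big(t^{-1/2}\sqrt g+\gamma^{1/4}(1+g)^{3/4}\big).$$
Hölder's inequality gives
$$\int_\Gamma\big|\nabla(w|w|)\big|\lesssim\sqrt t\,B+t^{-1/2}B^{3/4}+\gamma^{1/4}B\lesssim B^{7/8}.$$
By Poincaré's inequality in $L^1$, there is a constant $k$ with $\int\big|w|w|-k|k|\big|\lesssim B^{7/8}$. Since $w$ has mean zero and $|w-k|^2\le2\big|w|w|-k|k|\big|$, we conclude that $\int w^2\lesssim B^{7/8}$. ∎

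**Lemma 4.2.** *If $\Gamma$ is connected and $B\ge2$, then $\mathcal E_\Omega\lesssim B/\log^2B$.*

*Proof.* Put $v=\psi\sqrt{\varepsilon/B}$. By (2.2), (2.3), (2.5) and Lemma 2.3(c),
$$\|\nabla v\|_{L^2}+\|s\nabla^2v\|_{L^2}\lesssim1,\qquad\int s^2|\Delta v||\nabla v|^2\lesssim B^{-1/2},\qquad\int_{\{s<r\}}|\nabla v|^2\lesssim r+B^{-1}.$$
Write $v=v_0+v_1$, with $v_0\in H_0^1(\Omega)$ and $v_1$ harmonic. Lemma 4.1 and (2.5) give
$$\|\nabla v_1\|_{L^2}^2\lesssim\|v\|_{L^2(\Gamma)}\|v\|_{H^1(\Gamma)}\lesssim B^{-\alpha}.$$

Next, $\|\nabla v_0\|_{L^2}^2=-\int v_0\Delta v$. Let $\theta$ equal $1$ where $|\nabla v|\le B^{-1/8}$, vanish where $|\nabla v|\ge B^{-1/16}$, and be affine in $\log|\nabla v|$ in between. Then $|\nabla v||\nabla\theta|\lesssim|\nabla^2v|/\log B$. Integration by parts and Hardy's inequality yield
$$\Big|\int\theta v_0\Delta v\Big|\lesssim B^{-1/16}\|\nabla v_0\|_{L^2}+\frac{\|v_0/s\|_{L^2}\|s\nabla^2v\|_{L^2}}{\log B}\lesssim\frac{\|\nabla v_0\|_{L^2}}{\log B}.$$

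On $A=\{|\nabla v|>B^{-1/8}\}$, the function $s^2\Delta v$ is $O(B^{-1/4})$ in $L^1$ and $O(1)$ in $L^2$. Since $v_0$ is bounded in $L^p$ for some $p>2$, interpolation gives $\int_As^2|v_0||\Delta v|\lesssim B^{-\alpha_1}$ for some $\alpha_1>0$. In $\{s<r\}$ we use Hardy's inequality on the normal segments instead. Together these give
$$\int_A|v_0||\Delta v|\lesssim r^{-2}B^{-\alpha_1}+(r+B^{-\alpha})^{1/2}.$$
Choosing $r=\ell B^{-\alpha_1/3}$, we obtain $\|\nabla v_0\|_{L^2}^2\lesssim\|\nabla v_0\|_{L^2}/\log B+B^{-\alpha}$. The lemma follows. ∎

Since $I_h\lesssim1$, there is therefore a constant $B_0$ such that, for connected $\Gamma$,
$$B\ge B_0\quad\Longrightarrow\quad B\le2\mathcal D.\tag{4.2}$$
The remaining range is handled by compactness.

**Proposition 4.3.** *Fix $0<\delta<B_0<\infty$. Assume either that $\Gamma$ is connected or that $H\le M$. Then there is $c>0$ such that, for all sufficiently small $\varepsilon$, the condition $\delta\le B\le B_0$ implies $\mathcal D\ge c$.*

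*Proof.* Suppose instead that $\varepsilon\to0$ and $\mathcal D\to0$ along a sequence of such states. Under either assumption, $\mathcal E_\Gamma$ is bounded. We pass to subsequences freely.

*Step 1: the field energy concentrates in $\{s<h\}$.* The functions $v=h\psi$ are bounded in $H^1(\Omega)\cap H^2_{\rm loc}(\Omega)$. Moreover, $\|v\|_{L^2(\Gamma)}^2=\gamma\mathcal E_\Gamma\to0$, and (2.2) gives $\int s^2|\Delta v||\nabla v|^2\lesssim h$.

Locally in $L^2$, the gradients converge strongly and the Laplacians converge weakly. So the limit $v_\infty\in H_0^1\cap H^2_{\rm loc}$ satisfies $\Delta v_\infty=0$ almost everywhere on $\{\nabla v_\infty\ne0\}$. The same holds almost everywhere on $\{\nabla v_\infty=0\}$, as it does for any $H^2_{\rm loc}$ function. Hence $v_\infty=0$, and $\varepsilon\int_{\{s>r\}}|\nabla\phi|^2\to0$ for each $r>0$.

Lemma 2.3(c) gives $\varepsilon\int_{\{h<s<r\}}E^2\lesssim h+r(1+B)$. Using (2.3) and letting $r\to0$, we get
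$$\varepsilon\int_{\{s>h\}}|\nabla\phi|^2+\varepsilon\int_{\{s<h\}}|\nabla_y\phi|^2\to0.\tag{4.3}$$
Together with Lemma 2.3(a), this implies $\mathcal E_\Omega+I_h\lesssim\int_\Gamma e_h+o(1)$. Since $B\ge\delta$,
$$\liminf\int_\Gamma e_h>0.\tag{4.4}$$

If $H\le M$, the entropy bound makes $\sigma$ uniformly integrable, so $\int_{\{s<h\}}\sigma\to0$. By Lemma 2.3(a), this contradicts (4.4). From now on, $\Gamma$ is connected.

*Step 2: the signed energy of the layer is compact.* Define
$$\mathbf e(y)=\big(\sqrt\varepsilon E(y,\cdot),\sqrt{\gamma/(2\varepsilon)}\,q(y)\big)\in L^2(0,h)\times\mathbb R,\qquad\mathcal T=|\mathbf e|^2=e_h+\frac\gamma{2\varepsilon}q^2.$$
Let $\mathbf e_\pm$ be the positive and negative parts of $\mathbf e$, and put $b=|\mathbf e_+|-|\mathbf e_-|$. By Lemmas 2.1 and 2.2, $b$ is bounded in $H^1(\Gamma)$.

By Lemma 2.3(b), the part of $\mathbf e$ whose sign differs from that of $q$ has squared norm at most $\varepsilon\int_0^hE_1^2\lesssim h^2(g+h)$. Thus there is $b_\infty\in H^1(\Gamma)$ such that
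$$\operatorname{sgn}(q)\sqrt{\mathcal T}\to b_\infty\ \text{ in }L^2(\Gamma),\qquad\mathcal T\to b_\infty^2\ \text{ in }L^1(\Gamma).$$
By (4.4), $b_\infty\not\equiv0$.

*Step 3: balance of tangential forces.* Let $Y_0$ be a smooth vector field on $\Gamma$, and let $Y=\chi(s/r)Y_0(y)$ for a fixed small $r$. Since $\sum c_i\nabla\mu_i=\nabla\sigma-\varepsilon\Delta\phi\nabla\phi$, integration by parts gives
$$\int_\Omega Y\cdot\sum_ic_i\nabla\mu_i=-\int_\Omega\Big(\sigma+\frac\varepsilon2|\nabla\phi|^2\Big)\operatorname{div}Y+\varepsilon\int_\Omega\sum_{j,k}\partial_jY^k\partial_j\phi\,\partial_k\phi+\int_\Gamma q\,Y_0\phi.$$
We examine the terms in order.

- The left side is $O(\sqrt{\mathcal D})$, so it tends to zero.
- The divergence of $Y$ is bounded independently of $r$. By Lemma 2.3(a) and (4.3), the first term on the right is $-\int_\Gamma e_h\operatorname{div}_\Gamma Y_0+O(r)+o(1)$.
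- The normal–normal component of $\nabla Y$ vanishes, so the second term tends to zero by (4.3).
- Since $\phi=W+\gamma q/\varepsilon$ on $\Gamma$, the last term equals $\int_\Gamma q\,Y_0W-\frac\gamma{2\varepsilon}\int_\Gamma q^2\operatorname{div}_\Gamma Y_0$.

By Lemma 2.3(d), $|q|\lesssim\mathcal T+h(1+g)$. Passing to the limit and then letting $r\to0$, we find
$$\Big|\int_\Gamma b_\infty^2\operatorname{div}_\Gamma Y_0\Big|\lesssim\int_\Gamma b_\infty^2|Y_0|.$$
This means $|\nabla b_\infty^2|\lesssim b_\infty^2$. Hence $\log(b_\infty^2+\tau)$ is Lipschitz, uniformly in $\tau>0$. As $\Gamma$ is connected and $b_\infty\not\equiv0$, we get $|b_\infty|\ge c>0$. An $H^1$ function with this property has constant sign, say $b_\infty\ge c$.

*Step 4: contradiction with electroneutrality.* Let $\Phi(t)=t+\gamma t^2/\varepsilon$, and define $q_0>0$ by $\Phi(q_0)=1$. By Lemma 2.3(c) and (d), the quantities $\Phi(|q|)$ and $\mathcal T$ are comparable up to an additive error $O(h(1+g))$.

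Outside a set $A_\varepsilon$ with $|A_\varepsilon|\to0$, we therefore have $q>0$ and $\Phi(q)\ge c$. By convexity, $q\ge cq_0$ there. Convexity also gives $|q|\le q_0(1+\Phi(|q|))$ everywhere. Since $\mathcal T$ converges in $L^1$, it follows that $\int_{A_\varepsilon}|q|=o(q_0)$. So $\int_\Gamma q>0$ for small $\varepsilon$, contradicting (2.5). ∎

## 5 Proof of nonlinear stability

We still have to control the entropy. We keep the conventions of Section 2 and put $\omega(B)=\min\{B,B^{3/4}\}$.

**Lemma 5.1.** *Every state satisfies*
$$H\lesssim\omega(B)+\mathcal E(\psi)+LQ.$$
*If $\gamma\ge\gamma_0h$, the last term can be omitted, with a constant depending on $\gamma_0$.*

*Proof.* The entropy is the integral of $\sum c_i^*(u_i^2\log u_i^2-u_i^2+1)$. This density is $O\big(\sum(u_i-1)^2\log(2+u_i)\big)$.

On $U$ or on $\Gamma$, the Gagliardo–Nirenberg inequality for the exponent $2+2/d$ gives
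$$\int v^2\log(2+|v|)\lesssim\omega(\|v\|_{H^1}^2)\qquad\text{whenever }\|v\|_{L^2}\lesssim1.$$
With $v=u_i-1$, this bounds the entropy in $U$ by $C\omega(B)$. With $v=\sqrt a$, it gives $\int_\Gamma a\log(2+a)\lesssim\omega(B)$. Considering $a\ge\sqrt g$ and $a<\sqrt g$ separately, we deduce that for each fixed $c>0$,
$$\int_\Gamma a\log(2+g)+\int_{\{g>c\}}g^{3/4}\lesssim\omega(B).\tag{5.1}$$

In the collar we use Lemma 2.3(c). The part of a segment where $R\le K^2(1+g)$ contributes $O(a\log(2+g))$ to the entropy. The rest is nonempty only if $|q|>Kh$, and it contributes at most $C\int R\log(2+R)\lesssim|q|\log(|q|/h)$. Hence
$$H\lesssim\omega(B)+\mathcal E(\psi)+Z,\qquad Z=\int_{\{|q|>Kh\}}|q|\log\frac{|q|}h.$$
On this set, $|q|\le2|\tilde q|$. Thus $Z\lesssim\|\tilde q\|_{L^2}^2/h=(h/\gamma)\mathcal E_\Gamma$, which proves the second assertion.

In general, $Z\le LQ+\int_{\{|q|>1\}}|q|\log|q|$. Where $|q|>1$, Lemma 2.3(d) gives $g>c$ and $|q|\lesssim a+\sqrt g$. So the last integral is $O(\omega(B))$ by (5.1). ∎

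### 5.1 Proof of Theorems 1.1 and 1.3: the inequalities

Suppose first that $\Gamma$ is connected. Proposition 3.1, Proposition 4.3 and (4.2) give $B\lesssim\mathcal D$ for every state. By (4.1) and Lemmas 4.1 and 4.2, $\mathcal E(\psi)\lesssim\Psi(B)$. Also $\omega(B)\lesssim\Psi(B)$.

For $B\le\delta$, (3.1) and $Lh^\alpha\lesssim1$ give $LQ\lesssim B+LB^{1+\alpha}$. For $B>\delta$, (2.5) gives $Q\lesssim1$. The function $\Psi$ is increasing, and $\Psi(Ct)\le C\Psi(t)$ for $C\ge1$. So Lemma 5.1 proves (1.6) and (1.7).

Now let $\Gamma$ be arbitrary and $H\le M$. Then $B\le\mathcal D+C_M$. If $\mathcal D\ge1$, both inequalities are immediate from $H\le M$. If $\mathcal D<1$, then $B$ is bounded, and Propositions 3.1 and 4.3 give $B\lesssim\mathcal D$. Moreover, $\mathcal E(\psi)\lesssim B$: this is (3.1) if $B\le\delta$, and it follows from $\mathcal E(\psi)\le2M$ otherwise. We conclude as before. ∎

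### 5.2 Proof of Corollary 1.2 and of the decay in Theorem 1.3

Inequality (1.7) implies $\mathcal D\ge cH\log^2(e+H)$. With (1.5), this gives $H(t)\le H(0)e^{-\lambda t}$. Since $\int_1^\infty dx/(x\log^2(e+x))$ is finite, it also gives $H(1)\le C$, whatever the value of $H(0)$. The $L^1$ estimate follows from the Csiszár–Kullback–Pinsker inequality $\|c_i-c_i^*\|_{L^1}^2\le2m_iH$ for $t\ge1$, and from $\|c_i-c_i^*\|_{L^1}\le2m_i$ for $t\le1$.

Under (1.6), the same lower bound for $\mathcal D$ holds while $H\ge2CL$. Thus $H(1)\lesssim L$. At all times, (1.6) implies
$$\mathcal D^{-1}\lesssim H^{-1}+(L/H)^{1/(1+\alpha)}.$$
Integrating with the help of (1.5), we obtain
$$\lambda(t-t_0)\le\log\frac{H(t_0)}{H(t)}+CL^{1/(1+\alpha)}H(t_0)^{\alpha/(1+\alpha)}.$$
Taking $t_0=1$ (or an admissible time in $(1/2,1)$) proves Corollary 1.2(ii).

If $H(0)\le M$, then $H(t)\le M$ for all $t$, so the inequalities of Theorem 1.3 apply at all times. The same computations with $t_0=0$ prove its decay estimates. ∎

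## 6 Proof of optimality

Under the hypotheses of Theorem 1.4, $\phi^*=0$ and $c_i^*$ is constant. In both examples we prescribe $\phi$ and read off $\rho$ from Poisson's equation.

### 6.1 Proof of Theorem 1.4(i)

Take a small smooth bump $\zeta\ge0$ on $\Gamma$. Put $f=\zeta^8$, so that $|\nabla^jf|\lesssim f^{1-j/8}$ for $j\le3$. Over its support, set
$$t=\varepsilon+sf(y),\qquad\phi=2\chi(s)\log(t/\varepsilon).$$
Over a disjoint patch, use the negative of the same construction, with a bump having the same value of $\int_\Gamma f$. Elsewhere, set $\phi=0$. Then $\phi=0$ on $\Gamma$, and $\rho=-\varepsilon\Delta\phi$ has integral zero.

Define $c_{1,2}=\frac12(\Sigma\pm\rho)+\eta^2$, where $\Sigma=\sqrt{\rho^2+\varepsilon}$. The bump $\eta$ is supported in $\{s>2\ell\}$ and is normalized to make both masses equal to $1$. That region contributes $O(1)$ to $\mathcal D$. In the collar, the dissipation density is $|\nabla\rho+\Sigma\nabla\phi|^2/\Sigma$.

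For $\ell\le s\le2\ell$, derivatives of $\phi$ of order $1\le j\le3$ are $O(\varepsilon^{-j/8})$, so the density is bounded. For $s<\ell$ over the first patch, $E=2f/t$. The function $p=-\varepsilon E'=\frac\varepsilon2E^2$ satisfies $p'+pE=0$ and $\int p\,ds\le2f$. Direct differentiation gives
$$|\nabla_y^j\phi|\lesssim\varepsilon^{-j/8}\quad(1\le j\le3),\qquad|\nabla_y^jE|\lesssim\varepsilon f^{1-j/8}t^{-2}\quad(j=1,2).$$
Since $\rho=p-S$ and $|S|\lesssim\varepsilon E+\varepsilon^{3/4}$, we have $\Sigma\asymp p+h$ and $|\Sigma-p|\le|S|+\varepsilon/\Sigma$.

The normal component of $\nabla\rho+\Sigma\nabla\phi$ equals $-S'+(\Sigma-p)E$. The tangential components are $\nabla_yp-\nabla_yS+\Sigma\nabla_y\phi$. The preceding bounds show that the density is at most a constant times
$$1+p+\varepsilon|\nabla_yE|^2+\varepsilon|\nabla_y^2E|^2+\varepsilon|\nabla f|^2t^{-2}.$$
Its integral in $s$ is bounded, because $\int\varepsilon^3t^{-4}ds\le1/f$ and $\int\varepsilon t^{-2}ds\le1/f$. The second patch is symmetric. Hence $\mathcal D\lesssim1$.

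On the other hand, $c_1\gtrsim1/\varepsilon$ on $\{s<\varepsilon,\ f\ge c\}$, a set of volume at least $c\varepsilon$. So $H\gtrsim L$. ∎

### 6.2 Proof of Theorem 1.4(ii)

We take $\phi$ odd and $c_1(-x)=c_2(x)$, so it suffices to work with $s=x+1\in(0,1)$. Put $V=\varepsilon^{-1/3}$ and
$$E(s)=\frac{2\xi(s)}{s+s_0}-VF\big(V(s-\tfrac12)\big).$$
Here $\xi$ decreases from $1$ to $0$ on $[\frac18,\frac14]$, and $F$ increases from $0$ to $1$ on $[0,1]$. Both are constant outside these intervals, and they are chosen so that $\sqrt\xi$, $\sqrt{-\xi'}$ and $\sqrt{F'}$ are Lipschitz.

The Robin condition and $\phi(0)=0$ require $\gamma E(0)+\int_0^1E=0$. This determines $s_0\asymp\gamma/V$. Then $\rho=-\varepsilon E'\ge0$ has mass $O(\varepsilon^{1/6})$ on this half of the interval. Set $c_1=\rho+\eta^2$ and $c_2=\eta^2$, where $\eta$ is a bump in $(\frac14,\frac12)$ that makes the total masses equal to $1$.

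The flux vanishes for $s<\frac18$. The intervals $(\frac18,\frac14)$, $(\frac14,\frac12)$ and $(\frac12,1)$ contribute $O(\varepsilon)$, $O(1)$ and $O(\varepsilon V^3)=O(1)$ to $\mathcal D$, respectively. However,
$$H\ge\tfrac12\varepsilon\gamma E(0)^2\asymp\varepsilon V^2/\gamma=\varepsilon^{-1/6}.\qquad∎$$

## Appendix

We prove Lemma 2.1 for $\gamma>0$. The potential $\phi^*$ is the unique minimizer of the strictly convex functional
$$\frac\varepsilon2\int_\Omega|\nabla\phi|^2+\frac\varepsilon{2\gamma}\int_\Gamma(\phi-W)^2+\sum_im_i\log\int_\Omega e^{-z_i\phi},$$
which is coercive by (1.3) and Jensen's inequality. Put $A_i=m_i/\int e^{-z_i\phi^*}$. Since $\log x\le x-1$, the function $\phi^*$ also minimizes the functional obtained by replacing the last sum with $\sum A_i\int e^{-z_i\phi}$. Truncation shows that it is bounded, and so it is smooth.

Write $\rho^*=F(\phi^*)$, where $F(t)=\sum z_iA_ie^{-z_it}$ is strictly decreasing. Suppose that $\max\phi^*>\max W$. The Robin condition forces the maximum into the interior, so $F(\max\phi^*)\ge0$ and $\rho^*\ge0$ everywhere. Since $\int\rho^*=0$, the potential is constant, which contradicts the boundary condition. The minimum is treated in the same way. Thus $\min W\le\phi^*\le\max W$ and $A_i\asymp1$, and $F$ has a zero $\phi_b$ in this range.

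The function $w=\phi^*-\phi_b$ solves $-\varepsilon\Delta w+kw=0$ with $k\asymp1$ and bounded Robin data. For small $\beta$, the function $Ce^{-\beta s/h}$ is a supersolution, so $|w|\lesssim e^{-\beta s/h}$. Local elliptic estimates at scale $h$ now give
$$h^j|\nabla^jw|\le C_je^{-\beta s/h}.$$
They are uniform in $\gamma/h\in(0,\gamma_1]$. Indeed, after subtracting an extension of the data, the Robin condition commutes with $\partial_y$ and contributes a nonnegative term to each energy identity. This proves the assertions for $\rho^*$, $\nabla\phi^*$ and the fields $s\partial_{x_k}$, after decreasing $\beta$.

For tangential $X$, the function $v=X\phi^*$ satisfies
$$-\varepsilon\Delta v-F'(\phi^*)v=-\varepsilon[\Delta,X]\phi^*,\qquad v+\gamma\partial_\nu v=XW\ \text{ on }\Gamma.$$
The right side of the equation and its rescaled derivatives are $O(e^{-\beta s/h})$. The same barrier and local estimates therefore give $|v|+h|\nabla v|\lesssim e^{-\beta s/h}$. ∎
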